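\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\ST}{{\mathcal{T}}}
\newcommand{\SU}{{\mathcal{U}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

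\title[Isomorphisms of moduli stacks via extensions]{Isomorphisms of moduli stacks of vector bundles via spaces of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfaya, Biswas and G\'omez showed that, for curves of genus at least $4$, every isomorphism between moduli stacks of vector bundles with fixed determinant is built from an isomorphism of the curves, a twist by a line bundle and possibly dualization. We give a short direct proof, valid in every genus at least $2$. It uses neither the moduli scheme nor any Torelli theorem. The stack is covered by vector spaces of extensions, an isomorphism of stacks is linear on these spaces, and the curve appears in them as the locus of nonsplit extensions with the most endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth irreducible projective curve $X$ over $\CC$, a line bundle $\xi$ on $X$ and an integer $r\ge 2$. We write $\SM(X,r,\xi)$ for the stack of rank $r$ vector bundles $E$ on $X$ equipped with an isomorphism $\det E\cong\xi$, and $M^{\rm ss}(X,r,\xi)$ for the moduli scheme of the semistable ones. By a theorem of Kouvidakis and Pantev \cite{KP}, in genus at least $3$ all automorphisms of this scheme arise from three operations on bundles:
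\begin{itemize}
\item twisting by a line bundle;
\item passing to the dual;
\item pulling back along an automorphism of $X$.
\end{itemize}
Other proofs were found by Hwang and Ramanan \cite{HR} and by Biswas, G\'omez and Mu\~noz \cite{BGM}, and isomorphisms between different moduli schemes are treated in \cite{AB}. All of these rest on the geometry of the Hitchin map. The same operations make sense in families, and so they act on the stacks.

\begin{definition}[{\cite{ABG}}]\label{def:basic}
Let $\sigma:X'\to X$ be an isomorphism of curves, $L$ a line bundle on $X$ and $s=\pm1$, and fix an isomorphism $\xi'\cong\sigma^*(\xi\otimes L^r)^s$. The \emph{basic transformation} $\ST_{\sigma,L,s}:\SM(X,r,\xi)\to\SM(X',r,\xi')$ is given on families by
$$
\ST_{\sigma,L,+1}(E)=\sigma^*(E\otimes L),\qquad \ST_{\sigma,L,-1}(E)=\sigma^*(E\otimes L)^\vee ,
$$
where dualization acts on isomorphisms by the inverse transpose.
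\end{definition}

For $s=-1$ we follow \cite[(3.2)]{ABG}; the formula in \cite[Definition 1.1]{ABG} results from replacing $L$ by $L^{-1}$. Two choices of the isomorphism $\xi'\cong\sigma^*(\xi\otimes L^r)^s$ differ by a scalar, and an $r$-th root of that scalar identifies the resulting transformations.

\begin{theorem}[{See Theorem \ref{thm:main}}]\label{thm:intro}
Suppose that $X$ and $X'$ have genus at least $2$ and that $r,r'\ge2$. For any isomorphism of stacks $\Psi:\SM(X,r,\xi)\to\SM(X',r',\xi')$ we have $r=r'$, and $\Psi$ is isomorphic to some $\ST_{\sigma,L,s}$. When $r=2$ one can choose $s=+1$.
\end{theorem}

For genus at least $4$ this is the main theorem of Alfaya, Biswas and G\'omez \cite[Theorems 1.2 and 5.6]{ABG}. (Rank one has to be excluded there too, since the stack is then a point for every curve.) Their proof invokes the Torelli theorem for stacks \cite{ABGM} and recovers the semistable locus from the Picard group and ``beyond GIT'' stability. It then applies the above classification for moduli schemes, and returns to the stack through codimension estimates in Quot schemes. The recent work \cite{GGL} on twisted bundles also appeals to \cite{KP} when it needs the form of an isomorphism.

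The proof given here needs none of these results. It starts from a very unstable bundle
$$
E_0=A^{\oplus(r-1)}\oplus N,
$$
where $A$ and $N$ are line bundles and $D=N\otimes A^{-1}$ has large degree. The vector space $V$ of extensions of $N$ by $A^{\oplus(r-1)}$ maps to the stack, with the origin going to $E_0$, and the subgroup $\GL_{r-1}$ of $\Aut(E_0)$ acts on this family. There are three steps.
\begin{enumerate}
\item Equivariance for $\GL_{r-1}$ forces $\Psi$, up to dualization, to map $V$ \emph{linearly} to a space $V'$ of the same kind, through a linear map $\phi:H^1(X,D^{-1})\to H^1(X',D'^{-1})$.
\item The curve $X\subset\PP(H^1(X,D^{-1}))$ is the locus of nonsplit extensions with the most endomorphisms. Hence $\phi$ comes from an isomorphism of curves, and $\Psi$ agrees on $V$ with a basic transformation.
\item As $\deg A\to-\infty$, the spaces $V$ provide smooth charts with connected fibers which exhaust the stack. The agreement descends along these charts.
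\end{enumerate}

Several ingredients are classical. Presenting a bundle as an extension of this shape is an idea of Serre \cite[Theorem 2]{At}. The relation between line subbundles of a rank two extension and secants of the embedded curve is due to Lange and Narasimhan \cite{LN}; see also \cite{Be}. Step (1) is a variant of the Rees correspondence between $\CC^*$-equivariant families and filtrations, which is applied to moduli stacks in \cite{HL} and \cite[Lemma 1.10]{He}. The observation that simple bundles are detected by their stabilizers is used in \cite{ABGM}, and both \cite{BGM} and \cite{ABGM} recover the curve from a linear map, in their case on the Hitchin base. We prove what we need of these ideas.

Section \ref{sec:ext} sets up the spaces of extensions, and Section \ref{sec:curve} locates the curve inside them. Section \ref{sec:restriction} determines an isomorphism of stacks on one such space. Section \ref{sec:descent} carries out the descent and proves the theorem. Section \ref{sec:two} points out a case in which the corresponding statement for moduli schemes is false.

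\section{Spaces of extensions}\label{sec:ext}

All schemes, stacks and morphisms are over $\CC$. The curves $X$ and $X'$ have genera $g,g'\ge2$, and $r,r'\ge 2$. Put $\SM=\SM(X,r,\xi)$ and $\SM'=\SM(X',r',\xi')$. A \emph{family} over a scheme $T$ is an object of the stack over $T$. Thus isomorphisms of families, and elements of $\Aut(E)$, respect the determinant. A bundle on $X$ and its pullback to $X\times T$ are denoted by the same letter.

We take two standard facts about $\SM$ for granted. It is a smooth algebraic stack of dimension $(r^2-1)(g-1)$; see for example \cite{Ho}. It also contains a \emph{simple} bundle, that is, one with $\End(E)=\CC$. Indeed, stable bundles of every rank and degree exist when $g\ge 2$ \cite{NR}, they are simple, and a twist of degree zero adjusts the determinant.

\begin{lemma}\label{lem:numerical}
If $\Psi:\SM\to\SM'$ is an isomorphism, then $r=r'$, $g=g'$, and
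\begin{equation}\label{eq:end}
\dim\End(\Psi(E))=\dim\End(E)\qquad\text{for all }E\in\SM(\CC).
\end{equation}
\end{lemma}

\begin{proof}
The functor $\Psi$ induces an isomorphism of algebraic groups $\Aut(E)\cong\Aut(\Psi(E))$. Their Lie algebras are the spaces of traceless endomorphisms, which gives \eqref{eq:end}. If $E$ is simple then so is $\Psi(E)$, and the two groups are the groups of roots of unity $\mu_r$ and $\mu_{r'}$. So $r=r'$, and comparing the dimensions of the stacks gives $g=g'$.
\end{proof}

Let $W=\CC^{r-1}$ and $G=\GL(W)$. Given a line bundle $A$ on $X$, put
$$
N=\xi\otimes A^{1-r},\qquad D=N\otimes A^{-1},\qquad d=\deg D,
$$
and assume that $d>0$. Consider the vector space
$$
V=\Ext^1(N,W\otimes A)=W\otimes H^1(X,D^{-1}).
$$
Since $H^0(X,D^{-1})=0$, extensions
\begin{equation}\label{eq:ext}
0\too W\otimes A\too E\too N\too0
\end{equation}
on $X\times T$ have no nontrivial automorphisms, and they are classified by $V\otimes H^0(T,\SO_T)$, that is, by morphisms $T\to V$. An extension \eqref{eq:ext} determines an isomorphism $\det E\cong A^{r-1}\otimes N=\xi$. The universal extension $\SE=(E_v)_{v\in V}$ therefore defines a morphism
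$$
p:V\too\SM .
$$

Let $h\in G$ act on $V$ by $h\cdot v=\det(h)\,(h\otimes\id)(v)$. There is a unique isomorphism $E_v\to E_{h\cdot v}$ inducing $h$ on $W\otimes A$ and $\det(h)^{-1}$ on $N$, and it respects the determinant. This holds for points $h$ and $v$ with values in any scheme, so $\SE$ is a $G$-equivariant family. In particular $G$ acts faithfully on
$$
E_0=(W\otimes A)\oplus N .
$$
The center $\CC^*\subset G$ acts with weight $r$ on $V$. Its weight decomposition of the bundle $\mathcal{E}nd(E_0)$ has three terms:
\begin{equation}\label{eq:weights}
\mathcal{E}nd(E_0)=
\underbrace{(W^\vee\otimes D)}_{\text{weight }-r}\ \oplus\
\underbrace{\big((\End(W)\oplus\CC)\otimes\SO_X\big)}_{\text{weight }0}\ \oplus\
\underbrace{(W\otimes D^{-1})}_{\text{weight }r}.
\end{equation}

Let $\SU_A\subset\SM$ be the substack of bundles $E$ such that $H^1(X,E\otimes A^{-1}(-x))=0$ for all $x\in X$. It is open, by semicontinuity and the properness of $X$. The condition says that $E\otimes A^{-1}$ is globally generated and has no $H^1$.

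\begin{lemma}\label{lem:chart}
For every morphism from a scheme $T$ to $\SU_A$, the fiber product $T\times_\SM V$ is an open subscheme of a vector bundle over $T$, and it surjects onto $T$. In particular, $p^{-1}(\SU_A)\to\SU_A$ is smooth and surjective.
\end{lemma}

\begin{proof}
Let $E$ be the given family and $\pi:X\times T\to T$ the projection. If $W\otimes A$ is embedded in $E$ as a subbundle, then the isomorphism $\det E\cong\xi$ identifies the quotient with $N$. So $T\times_\SM V$ parametrizes the homomorphisms $W\otimes A\to E_t$ which are injective at every point of $X$. By cohomology and base change, arbitrary homomorphisms are parametrized by the vector bundle $W^\vee\otimes\pi_*(E\otimes A^{-1})$. Injectivity at every point is an open condition because $X$ is proper.

For fixed $t$ and $x$, evaluation at $x$ maps $\Hom(W\otimes A,E_t)$ onto the space of $r\times(r-1)$ matrices, in which the noninjective ones have codimension $2$. Since $x$ moves in a curve, a general homomorphism is injective at every $x$.
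\end{proof}

\section{The curve inside the space of extensions}\label{sec:curve}

From now on we assume that $d\ge4g$. By Serre duality $H^1(X,D^{-1})=H^0(X,K_X\otimes D)^\vee$. The very ample line bundle $K_X\otimes D$ thus embeds $X$ in the projective space $\PP(H^1(X,D^{-1}))$ of lines, and the image spans that space. The point $x\in X$ corresponds to the kernel of
$$
H^1(X,D^{-1})\too H^1(X,D^{-1}(x)).
$$
Fix $0\ne w\in W$. For $e\in H^1(X,D^{-1})$ define $\nu(e)=\dim\End(E_{w\otimes e})$, and put
$$
m=h^0(D)=d+1-g,\qquad \nu_1=(r-1)m+(r-2)^2 .
$$

\begin{lemma}\label{lem:curve}
We have $\nu(0)>\nu_1$. If $e\neq0$, then $\nu(e)\le\nu_1$, with equality if and only if $[e]\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, $\nu(0)=(r-1)m+(r-1)^2+1>\nu_1$. Let $e\ne0$, and let
$$
0\too\SO_X\too F\too D\too0
$$
be the extension with class $e$. Then $E_{w\otimes e}\otimes A^{-1}\cong F\oplus\SO_X^{\oplus(r-2)}$. The extension is nonsplit and $H^0(D^{-1})=0$, so $H^0(F^\vee)=0$. Hence
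\begin{equation}\label{eq:nu}
\nu(e)=\dim\End(F)+(r-2)\,h^0(F)+(r-2)^2 .
\end{equation}

A line subbundle $B\subset F$ of positive degree maps nontrivially to $D$. This map is not an isomorphism, because $e\neq0$, so $\deg B\le d-1$. Moreover $[e]=x$ if and only if the inclusion $D(-x)\to D$ lifts to $F$. Thus $F$ has a line subbundle of degree $d-1$ exactly when $[e]\in X$.

Suppose that $[e]=x$. Then $F$ is an extension of $\SO_X(x)$ by $D(-x)$, which splits because $H^1(D(-2x))=0$. Therefore $h^0(F)=1+(m-1)=m$ and $\dim\End(F)=2+h^0(D(-2x))=m$. By \eqref{eq:nu}, $\nu(e)=\nu_1$.

Suppose that $[e]\notin X$. For any point $x$ we have $\chi(F(-2x))=d-2-2g>0$, so $F$ has a line subbundle $B$ of degree at least $2$. Then $2\le\deg B\le d-2$, and the same bounds hold for $Q=F/B$. One of $B$ and $Q$ has degree at least $d/2\ge 2g$, so it satisfies $h^0=\deg+1-g$. The other satisfies $h^0\le\deg$, because its degree is positive and $X$ is not rational. Hence
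$$
h^0(F)\le h^0(B)+h^0(Q)\le m .
$$
Each of $B\otimes Q^{-1}$ and $Q\otimes B^{-1}$ embeds in a line bundle of degree $d-4>2g-2$, and so has $h^0\le m-4$. One of the two has degree at most $0$, and so has $h^0\le1$. Hence
$$
\dim\End(F)\le 2+h^0(B\otimes Q^{-1})+h^0(Q\otimes B^{-1})\le m-1 .
$$
By \eqref{eq:nu}, $\nu(e)<\nu_1$.
\end{proof}

\section{Restriction of an isomorphism to a space of extensions}\label{sec:restriction}

Fix an isomorphism $\Psi:\SM\to\SM'$, so that $r=r'$ and $g=g'$, and a line bundle $A$ with $d\ge4g$. Applying $\Psi$ to $\SE$ and to the isomorphism over $G\times V$ which defines the action, we obtain a $G$-equivariant family
$$
\SF=\Psi(\SE)\quad\text{on } X'\times V .
$$
For a line bundle $A'$ on $X'$, we write $N',D',V',E'_0,p',\nu'$ for the objects attached to $(X',\xi',A')$ as above. We first identify the member of $\SF$ at the origin.

\begin{lemma}\label{lem:origin}
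After possibly composing $\Psi$ with the dualization $\SM(X',r,\xi')\to\SM(X',r,\xi'^{-1})$, which is unnecessary if $r=2$, there are a line bundle $A'$ on $X'$ with $\deg D'=d$ and a $G$-equivariant isomorphism $\Psi(E_0)\cong E'_0$.
\end{lemma}

\begin{proof}
The reductive group $G$ acts faithfully on the bundle $\Psi(E_0)$, with determinant $1$. The isotypic decomposition writes this bundle as a direct sum of tensor products of irreducible representations with vector bundles. So all its fibers are isomorphic to a single representation $\rho$, which is faithful and has trivial determinant.

The center of $G$ must then have at least two weights on $\rho$. Thus $\rho=\rho_1\oplus\rho_2$, where the dimensions satisfy $a\ge r-a\ge1$, and
$$
(r-1)^2=\dim G\le a^2+(r-a)^2-1 .
$$
This says that $(a-1)(r-a-1)\le0$, so $a=r-1$ and $\rho_2=(\det\rho_1)^{-1}$. Hence $\rho_1:G\to\GL_{r-1}$ is injective, and therefore an isomorphism. Every automorphism of $\GL_{r-1}$ is inner up to the inverse transpose, so $\rho$ is $W\oplus\det^{-1}$ or its dual. These two representations are isomorphic when $r=2$. Dualizing if necessary, we get $\Psi(E_0)\cong(W\otimes A')\oplus N'$ for line bundles $A'$ and $N'$. The determinant identifies $N'$ with $\xi'\otimes A'^{1-r}$, so this object is $E'_0$.

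The isomorphism $\Aut(E_0)\cong\Aut(E'_0)$ is the identity on $G$. Comparing the parts of weight $-r$ of the Lie algebras, we see from \eqref{eq:weights} that $h^0(D')=h^0(D)=d+1-g>g$. A line bundle with nonzero $H^1$ embeds in $K_{X'}$, and so has $h^0\le g$. Hence $H^1(D')=0$, and $\deg D'=d$ by Riemann--Roch.
\end{proof}

\begin{lemma}\label{lem:linear}
In the situation of Lemma \ref{lem:origin}, there is a linear map $\phi:H^1(X,D^{-1})\to H^1(X',D'^{-1})$ for which the following diagram commutes up to isomorphism:
$$
\xymatrix{
V\ar[rr]^{\id_W\otimes\phi}\ar[d]_{p}&&V'\ar[d]^{p'}\\
\SM\ar[rr]^{\Psi}&&\SM'.
}
$$
\end{lemma}

\begin{proof}
Identify $\SF|_{X'\times\{0\}}$ with $E'_0$, and give the pullback of $E'_0$ to $X'\times V$ the diagonal action of $G$. Cover $X'$ by affine open sets $Y_i$. Since $Y_i\times V$ is affine, the restriction map
$$
\Hom_{Y_i\times V}(E'_0,\SF)\too\Hom_{Y_i\times\{0\}}(E'_0,E'_0)
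$$
is a surjection of rational $G$-modules. As $G$ is reductive, the identity lifts to an equivariant homomorphism $\tau_i:E'_0\to\SF$ over $Y_i\times V$. The locus where $\tau_i$ is not invertible is closed, $G$-invariant and disjoint from $Y_i\times\{0\}$. The center of $G$ contracts $V$ to the origin, so this locus is empty.

The transition functions $u_{ij}=\tau_i^{-1}\tau_j$ are polynomial maps from $V$ to $H^0(Y_i\cap Y_j,\mathcal{E}nd(E'_0))$ with
$$
u_{ij}(0)=\id,\qquad u_{ij}(h\cdot v)=h\,u_{ij}(v)\,h^{-1}\quad(h\in G).
$$
Taking $h$ central shows that the homogeneous part of degree $k$ of $u_{ij}$ has values of weight $kr$. By \eqref{eq:weights} it vanishes for $k\ge2$, and with respect to $E'_0=(W\otimes A')\oplus N'$ we have
$$
u_{ij}(v)=\begin{pmatrix}\id&c_{ij}(v)\\0&\id\end{pmatrix},
$$
where $c_{ij}:V\to W\otimes H^0(Y_i\cap Y_j,D'^{-1})$ is linear and $G$-equivariant.

Thus $\SF$ is an extension of $N'$ by $W\otimes A'$. Its classifying morphism $V\to V'$ sends $v$ to the class of the cocycle $(c_{ij}(v))$, so it is linear and $G$-equivariant. By Schur's lemma it has the form $\id_W\otimes\phi$. Finally, the isomorphism $\det\SF\cong\xi'$ given by the extension and the one given by $\Psi$ differ by an invertible function on $X'\times V$. This function is constant, and it equals $1$ over the origin.
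\end{proof}

\begin{proposition}\label{prop:chart}
There is a basic transformation $\ST_{\sigma,L,s}:\SM\to\SM'$, with $s=+1$ if $r=2$, such that $\Psi\circ p\cong\ST_{\sigma,L,s}\circ p$.
\end{proposition}

\begin{proof}
Composing $\ST_{\sigma,L,+1}$ with dualization gives $\ST_{\sigma,L,-1}$. We may therefore assume that no dualization is needed in Lemma \ref{lem:origin}, and look for a transformation with $s=+1$.

By Lemma \ref{lem:linear} and \eqref{eq:end}, we have $\nu'(\phi(e))=\nu(e)$ for all $e$. The numbers $r$, $g$ and $d$ are the same on both sides, so Lemma \ref{lem:curve} applies to both with the same $\nu_1$. It shows first that $\phi$ is injective, hence bijective, as both spaces have dimension $d+g-1$. It then shows that the projective isomorphism $\PP(\phi)$ maps $X$ onto $X'$. Let $\sigma:X'\to X$ be the inverse of its restriction to $X$. Comparing hyperplane bundles gives $\sigma^*(K_X\otimes D)\cong K_{X'}\otimes D'$, so there is an isomorphism $\theta:\sigma^*D\to D'$.

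The pair $(\sigma,\theta)$ induces an isomorphism $\phi_0:H^1(X,D^{-1})\to H^1(X',D'^{-1})$. Like $\phi$, it sends the line of $x$ to the line of $\sigma^{-1}(x)$ for every $x\in X$. So $X$ lies in the union of the projectivized eigenspaces of $\phi_0^{-1}\phi$. Since $X$ is irreducible and spans the projective space, $\phi_0^{-1}\phi$ is a scalar. Rescaling $\theta$, we may assume that $\phi_0=\phi$.

Choose a line bundle $L$ and an isomorphism $\sigma^*(A\otimes L)\cong A'$. Together with $\theta$, it gives isomorphisms $\sigma^*(N\otimes L)\cong N'$ and $\sigma^*(\xi\otimes L^r)\cong\xi'$. With these identifications, $\sigma^*(\SE\otimes L)$ is the extension of $N'$ by $W\otimes A'$ classified by $\id_W\otimes\phi_0$. Therefore
$$
\ST_{\sigma,L,+1}\circ p\ \cong\ p'\circ(\id_W\otimes\phi)\ \cong\ \Psi\circ p ,
$$
as required.
\end{proof}

\section{Descent to the whole moduli stack}\label{sec:descent}

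It remains to pass from the spaces $V$ to the stack. The descent condition will hold automatically, for the following reason.

\begin{lemma}\label{lem:rigid}
If a family over an irreducible variety $T$ has a simple member, then each of its automorphisms is a constant in $\mu_r$.
\end{lemma}

\begin{proof}
Let $u$ be an automorphism. By semicontinuity the simple members form a dense open subset of $T$. That subset is covered by the finitely many closed sets $\{t\mid u_t=\zeta\}$ with $\zeta\in\mu_r$, so one of these sets is all of $T$. As $T$ is reduced, $u=\zeta$.
\end{proof}

\begin{lemma}\label{lem:descent}
Assume that $\SU_A$ contains a simple bundle. Let $\Psi_1,\Psi_2:\SM\to\SM'$ be isomorphisms with $\Psi_1\circ p\cong\Psi_2\circ p$. Then there is an isomorphism $\Psi_1|_{\SU_A}\cong\Psi_2|_{\SU_A}$, and it is unique up to $\mu_r$.
\end{lemma}

\begin{proof}
Put $P=p^{-1}(\SU_A)$ and $R=P\times_\SM P=P\times_\SM V$. Then $P$ is open in $V$, and by Lemma \ref{lem:chart} the scheme $R$ is open in a vector bundle over $P$. So $P$ and $R$ are irreducible varieties, and by the same lemma both surject onto $\SU_A$. Since $\Psi_1$ preserves simple bundles, Lemma \ref{lem:rigid} applies to the families that $\Psi_1$ defines over $P$ and over $R$.

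Let $\alpha$ be an isomorphism from $\Psi_1\circ p$ to $\Psi_2\circ p$ over $P$. Let $q_1,q_2:R\to P$ be the projections, and identify $p\circ q_1$ with $p\circ q_2$ by the tautological isomorphism. Then $q_1^*\alpha$ and $q_2^*\alpha$ are isomorphisms between the same two families over $R$, so they differ by a constant. They agree on the diagonal, so they are equal. This is the condition for $\alpha$ to descend along the smooth surjection $P\to\SU_A$.

Two isomorphisms over $\SU_A$ differ by a constant in $\mu_r$ after pullback to $P$, and hence they differ by that constant over $\SU_A$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be smooth irreducible complex projective curves of genus at least $2$, with line bundles $\xi$ and $\xi'$, and let $r,r'\ge2$. Given an isomorphism $\Psi:\SM(X,r,\xi)\to\SM(X',r',\xi')$, we have $r=r'$ and $\Psi\cong\ST_{\sigma,L,s}$ for a suitable choice of
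\begin{itemize}
\item an isomorphism of curves $\sigma:X'\to X$,
\item a sign $s=\pm1$, equal to $+1$ if $r=2$, and
\item a line bundle $L$ on $X$ with an isomorphism $\xi'\cong\sigma^*(\xi\otimes L^r)^s$.
\end{itemize}
The isomorphism $\Psi\cong\ST_{\sigma,L,s}$ is unique up to $\mu_r$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:numerical} gives $r=r'$. Fix $x_0\in X$, and write $\SU_n$ for $\SU_A$ with $A=\SO_X(-nx_0)$. These open substacks increase with $n$, and they cover $\SM$ because $\SO_X(x_0)$ is ample. For all large $n$ we have $d=\deg\xi+rn\ge4g$, and $\SU_n$ contains a simple bundle. For such $n$, Proposition \ref{prop:chart} and Lemma \ref{lem:descent} give a basic transformation $\ST_n$, with sign $+1$ if $r=2$, and an isomorphism
$$
\alpha_n:\Psi|_{\SU_n}\too\ST_n|_{\SU_n}
$$
which is unique up to $\mu_r$.

Up to isomorphism there are only finitely many basic transformations $\SM\to\SM'$. Indeed, there are finitely many $\sigma$ because $g\ge2$, and $\sigma$ and $s$ determine $L$ up to an $r$-torsion line bundle. So we may take $\ST_n$ to be one and the same transformation $\ST$ along an infinite sequence $n_1<n_2<\cdots$. Multiply each $\alpha_{n_k}$ by an element of $\mu_r$ so that it restricts to $\alpha_{n_1}$ on $\SU_{n_1}$. By uniqueness, the $\alpha_{n_k}$ are then compatible with one another, and they glue to an isomorphism $\Psi\cong\ST$. Any other such isomorphism differs from this one on each $\SU_{n_k}$ by an element of $\mu_r$, and restriction to $\SU_{n_1}$ shows that this element does not depend on $k$.
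\end{proof}

\section{The case of genus two}\label{sec:two}

The proof depends on unstable bundles, so it does not reprove the theorem of Kouvidakis and Pantev. That theorem is still needed to compare the automorphisms of the stack with those of the moduli scheme, as is done in \cite[Theorem 5.7]{ABG} for genus at least $4$.

In genus $2$ the comparison can fail. Here $M^{\rm ss}(X,2,\SO_X)\cong\PP^3$ by \cite{NR}, so the moduli scheme has automorphism group $\PGL_4(\CC)$. By Theorem \ref{thm:main}, every automorphism of $\SM(X,2,\SO_X)$ is isomorphic to $E\mapsto\sigma^*(E\otimes L)$ with $\sigma\in\Aut(X)$ and $L^2\cong\SO_X$. Thus only finitely many automorphisms of the moduli scheme come from the stack.

\end{document}
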